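\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\title[The last nonzero digits of $n!$]{An elementary approach to the last nonzero digits of $n!$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Sobolewski's theorems on the $k$ last nonzero digits of $n!$ in base $b$, which say when this sequence is automatic and how its values are distributed along arithmetic progressions. We obtain the frequencies by direct counting, without Perron--Frobenius theory. We also prove the non-automaticity statement from scratch, using Euler's congruence in place of Stewart's bound for digit sums in two bases.
\end{abstract}
\maketitle

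\section{Introduction} \label{sec:intro}

Fix integers $b \geq 2$ and $k \geq 1$. If we delete the trailing zeros from the base-$b$ expansion of a positive integer $m$ and keep the last $k$ of the remaining digits, we get the number
$$\ell_{b,k}(m) = \bigl(m / b^{\nu_b(m)}\bigr) \bmod b^k,$$
where $b^{\nu_b(m)}$ is the highest power of $b$ dividing $m$. Several special cases of the sequence $\{\ell_{b,k}(n!)\}_{n \geq 0}$ have received attention. Dresden \cite{Dr08} used the case $b=10$, $k=1$ to construct a transcendental number. The case $b=4$, $k=2$ underlies the work of Deshouillers and Luca \cite{DL10} on factorials that are sums of three squares. For $b=12$, $k=1$, Deshouillers and Ruzsa \cite{DR11} found that each of the digits $4$ and $8$ has frequency $1/2$, and Deshouillers \cite{De16} showed that the sequence is not automatic; see also \cite{BK, DJS}. Here the \emph{density} of a set $A$ of nonnegative integers is the limit of $|A \cap [0,N)|/N$ as $N \to \infty$, and the \emph{frequency} of a value in a sequence is the density of the set of indices at which it occurs.

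Lipka \cite{Li19} settled the question of automaticity for $k=1$ and every $b$. Sobolewski \cite{So19} extended the answer to every $k$ and computed all the frequencies. His proof has two substantial parts. For the frequencies, he shows that a certain morphism is primitive, analyzes its incidence matrix, and applies Perron--Frobenius theory. For non-automaticity, he quotes Lipka's theorem. The proof of the latter uses Diophantine approximation and a bound of Stewart \cite{St80}, which comes from linear forms in logarithms. We know of no other proof for general $b$ and $k$.

Our aim is to replace both parts by short elementary arguments. For the frequencies, we view $n!$ as an element of a finite group, and split almost all of $[0,N)$ into small sets on which $n!$ takes each value exactly once. For non-automaticity, we show that a set of density $0$, which can be read off from the sequence, contains arbitrarily long progressions $y, 2y, \ldots, Cy$. No automatic set has these two properties. We use no result of the papers cited above, and we point out the ideas borrowed from them as they occur.

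\section{Main results} \label{sec:main}

Let $b = p_1^{l_1} \cdots p_r^{l_r}$ be the factorization of $b$ into powers of distinct primes, and put $\lambda_i = l_i(p_i-1)$. We order the primes so that
$$\lambda_1 \geq \lambda_2 \geq \cdots \geq \lambda_r$$
and $p_1$ is the largest of the primes $p_i$ with $\lambda_i = \lambda_1$. We will prove the two main theorems of \cite{So19}. The first one concerns automaticity, which is defined in Section \ref{sec:prelim}.

\begin{thm} \label{thm:automatic}
The sequence $\{\ell_{b,k}(n!)\}_{n \geq 0}$ agrees with a $p_1$-automatic sequence outside a set of density $0$. It is itself $p_1$-automatic when $r=1$ or $\lambda_1 > \lambda_2$. When $r \geq 2$ and $\lambda_1 = \lambda_2$, there is no $m \geq 2$ for which it is $m$-automatic.
\end{thm}

The second one describes the distribution of the values.

\begin{thm} \label{thm:density}
Let $c \geq 1$, $d \geq 0$ and $1 \leq a < b^k$ be integers with $b \nmid a$. The frequency of $a$ in $\{\ell_{b,k}((cn+d)!)\}_{n \geq 0}$ exists. It equals
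$$\frac{p_1^{\nu_{p_1}(a) - kl_1 + 1}}{l_1(p_1-1)}$$
if $(b/p_1^{l_1})^k$ divides $a$, and $0$ otherwise.
\end{thm}

\begin{ex}
For $b = 144 = 3^2 \cdot 2^4$ and $k=1$ we have $p_1 = 3$ and $\lambda_1 = \lambda_2 = 4$, so the sequence is not automatic. The digits $48$ and $96$ have frequency $1/4$ each, the other six nonzero digits divisible by $16$ have frequency $1/12$ each, and the rest have frequency $0$.
\end{ex}

\section{Preliminaries} \label{sec:prelim}

Let $m \geq 2$. A sequence $\{\alpha(n)\}_{n \geq 0}$ over a finite alphabet is a \emph{fixed point of an $m$-uniform morphism} if the word $\alpha(mn) \cdots \alpha(mn+m-1)$ depends only on the letter $\alpha(n)$. By iteration, the word
\begin{equation} \label{eq:word}
\alpha(nm^t)\, \alpha(nm^t+1) \cdots \alpha((n+1)m^t-1)
\end{equation}
then depends only on $\alpha(n)$ and $t \geq 0$. A sequence is \emph{$m$-automatic} if it is the image of such a fixed point under a letter-to-letter map. A set is $m$-automatic if its characteristic sequence is. Changing finitely many terms of a sequence preserves $m$-automaticity \cite[Theorem 5.4.1]{AS03}.

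For a prime $p$, let $s_p(n)$ be the sum of the base-$p$ digits of $n$. We will need Legendre's formula
$$\nu_p(n!) = \frac{n - s_p(n)}{p-1}$$
and the subadditivity $s_p(x+y) \leq s_p(x) + s_p(y)$, which follows from it because $x!\,y!$ divides $(x+y)!$. All intervals below are intervals of integers.

\section{Proofs} \label{sec:proofs}

Throughout this section we write
$$p = p_1, \qquad l = l_1, \qquad q = b/p^l, \qquad K = kl,$$
so that $b^k = p^K q^k$. Let $U$ be the group of rational numbers $u$ with $\nu_p(u) = 0$ and $u \equiv 1 \pmod{p^K}$. We will work in the abelian group
$$G = \mathbb{Q}^{\times} / b^{\mathbb{Z}} U,$$
and denote the class of $x$ by $[x]$. Every $x \in \mathbb{Q}^{\times}$ has a unique representation
$$x = b^e p^j u, \qquad e \in \mathbb{Z}, \quad 0 \leq j < l, \quad \nu_p(u) = 0,$$
and two numbers lie in the same class precisely when they give the same pair $(j, u \bmod p^K)$. Hence every class contains a positive integer, and
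$$|G| = l(p-1)p^{K-1}.$$
By the Chinese Remainder Theorem, the conditions
$$\tau([x]) \equiv p^j u \pmod{p^K}, \qquad \tau([x]) \equiv 0 \pmod{q^k}$$
define a map $\tau \colon G \to \{0, \ldots, b^k-1\}$. Finally, put
$$F(n) = [n!], \qquad E = \{n \geq 0 : q^k \nmid \ell_{b,k}(n!)\}.$$

The first two lemmas show that $F(n)$ determines $\ell_{b,k}(n!)$ for almost all $n$. This reduction follows \cite{DR11} and \cite{So19}.

\begin{lem} \label{lem:coding}
If $n \notin E$, then $\ell_{b,k}(n!) = \tau(F(n))$. Moreover, $n \notin E$ if and only if
\begin{equation} \label{eq:gap}
\left\lfloor \frac{n - s_{p_i}(n)}{\lambda_i} \right\rfloor \geq \left\lfloor \frac{n - s_{p}(n)}{\lambda_1} \right\rfloor + k
\end{equation}
for all $i = 2, \ldots, r$.
\end{lem}
\begin{proof}
Write $n! = b^e y$ with $b \nmid y$. Then $\ell_{b,k}(n!) = y \bmod b^k$, so $n \notin E$ means that $q^k \mid y$. In this case $p^l \nmid y$, that is, $y = p^j u$ with $0 \leq j < l$ and $p \nmid u$. This gives the first claim.

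Let $e_i = \lfloor \nu_{p_i}(n!)/l_i \rfloor$, so that $e = \min_i e_i$. We have $q^k \mid y$ if and only if $e_i \geq e + k$ for all $i \geq 2$. This is the same as $e_i \geq e_1 + k$ for all $i \geq 2$, since either condition forces $e = e_1$. Legendre's formula turns the last inequality into \eqref{eq:gap}.
\end{proof}

\begin{lem} \label{lem:sparse}
The set $E$ has density $0$. It is finite if $r=1$ or $\lambda_1 > \lambda_2$.
\end{lem}
\begin{proof}
Digit sums are $O(\log n)$, so if $\lambda_i < \lambda_1$, then \eqref{eq:gap} holds for all large $n$. This proves the second claim. If $i \geq 2$ and $\lambda_i = \lambda_1$, then $p_i < p$, and it suffices to show that
\begin{equation} \label{eq:digit_gap}
s_p(n) - s_{p_i}(n) \geq k\lambda_1
\end{equation}
on a set of density $1$.

Fix a prime $h$ and $\varepsilon > 0$, and let $L = \lceil \log_h N \rceil$. The $L$ base-$h$ digits of a uniformly random $n \in [0,h^L)$ are independent and uniform, so their sum has mean $L(h-1)/2$ and variance $O(L)$. As $N \leq h^L < hN$, Chebyshev's inequality gives
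$$\left| \frac{s_h(n)}{\log N} - \frac{h-1}{2\log h} \right| < \varepsilon$$
for all but $O(N/\log N)$ integers $n \in [0,N)$. The function $(h-1)/\log h$ is strictly increasing. Taking $h = p$ and $h = p_i$ with $\varepsilon$ small, we get \eqref{eq:digit_gap} for all but $O(N/\log N)$ integers $n \in [0,N)$.
\end{proof}

We turn to the sequence $F$. Put
$$w(n) = F(n)/F(\lfloor n/p \rfloor), \qquad v_0 = p^K |G|.$$
The next lemma takes the place of the explicit recurrences in \cite{So19}. Identity \eqref{eq:concat} resembles the quasimultiplicativity studied by Kropf and Wagner \cite{KW}.

\begin{lem} \label{lem:concat}
The sequence $w$ has period $v_0$. Furthermore, if $m \geq 0$ is a multiple of $v_0$, $t \geq 0$ and $0 \leq n < p^t$, then
\begin{equation} \label{eq:concat}
F(mp^t + n) = F(m)F(n).
\end{equation}
\end{lem}
\begin{proof}
For $n \geq 1$, the ratio $w(n)/w(n-1)$ equals $[n]$ if $p \nmid n$, and $[n]/[n/p] = [p]$ if $p \mid n$. It therefore depends only on $n \bmod p^K$. If $\gamma$ is the product of these ratios over $p^K$ consecutive integers, then $w(n+p^K) = \gamma\, w(n)$ for all $n \geq 0$. Since $\gamma^{|G|} = 1$, the first claim follows.

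Identity \eqref{eq:concat} is trivial for $t=0$. For $t \geq 1$, induction and periodicity give
\begin{align*}
F(mp^t+n) &= F(mp^{t-1} + \lfloor n/p \rfloor)\, w(mp^t+n) \\
&= F(m) F(\lfloor n/p \rfloor)\, w(n) = F(m)F(n). \qedhere
\end{align*}
\end{proof}

\begin{prop} \label{prop:automatic}
The sequence $F$ is $p$-automatic.
\end{prop}
\begin{proof}
Let $\alpha(n) = (F(n), n \bmod v_0)$. If $\alpha(n) = (g,z)$ and $0 \leq i < p$, then by Lemma \ref{lem:concat}
$$\alpha(pn+i) = \bigl(g\, w(pz+i),\ (pz+i) \bmod v_0\bigr).$$
Thus $\alpha$ is a fixed point of a $p$-uniform morphism.
\end{proof}

Next we show that $F$ attains every value, even on highly divisible integers. The subgroup $H$ below, and the idea of comparing $M-i$ with $-i$, come from \cite[Lemmas 6 and 7]{So19}. Working in $G$ lets us treat the valuation and the unit part of $n!$ in a single step.

\begin{lem} \label{lem:onto}
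If $v$ is a positive multiple of $v_0$, then $\{F(vn) : n \geq 0\} = G$.
\end{lem}
\begin{proof}
The set $H = \{F(vn) : n \geq 0\}$ is closed under multiplication, by \eqref{eq:concat} with $t$ large. Hence it is a subgroup of the finite group $G$. Take any integer $x \geq 1$ and let $M = x p^K v!$. For $1 \leq i < v$ we have $1 - M/i \in U$, that is, $[M-i] = [-i]$. Therefore $H$ contains
$$\frac{F(M)}{F(M-v)} = [M] \prod_{i=1}^{v-1} [M-i] = [x] \cdot [p^K v!] \prod_{i=1}^{v-1} [-i].$$
As $x$ varies, $[x]$ runs through all of $G$, while the other factors on the right stay fixed.
\end{proof}

Equidistribution now follows by counting.

\begin{prop} \label{prop:equi}
For every $c \geq 1$ there is $\theta < 1$ such that for all $g \in G$ and $d \geq 0$ we have
$$|\{0 \leq n < N : n \equiv d \ (\mathrm{mod}\ c),\ F(n) = g\}| = \frac{N}{c|G|} + O(N^{\theta}).$$
\end{prop}
\begin{proof}
Call a set \emph{balanced} if it lies in one residue class modulo $c$ and $F$ maps it bijectively onto $G$. It is enough to find disjoint balanced subsets of $[0,N)$ that cover all but $O(N^{\theta})$ of its elements. Indeed, for fixed $d$ the $|G|$ counts in the statement then differ from one another by $O(N^{\theta})$, and their sum is $N/c + O(1)$.

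Let $v = cv_0$. By Lemma \ref{lem:onto}, for each $g \in G$ we can choose a multiple $m_g \geq 0$ of $v$ with $F(m_g) = g$. Let $Q$ be a power of $p$ greater than $v$ and all the $m_g$, and put $P = Q^2$. For $z, t \geq 0$ we call
$$I_t(z) = [zP^t, (z+1)P^t)$$
a \emph{block of level $t$}. We claim that every block of level $t$ has disjoint balanced subsets covering all but at most $(P-1)^t$ of its elements.

For $t=0$ there is nothing to prove. The block $I_{t+1}(z)$ is the union of the $P$ blocks $I_t(z')$ with $z' \in [zP, (z+1)P)$. Choose a multiple $M$ of $v$ in $[zQ, (z+1)Q)$. The numbers $z_g = MQ + m_g$ are distinct multiples of $v$ in $[zP, (z+1)P)$. For $0 \leq n < P^t$, two applications of \eqref{eq:concat} give
$$F(z_g P^t + n) = F(z_g) F(n) = F(M)\, g\, F(n).$$
Hence each of the sets $\{z_g P^t + n : g \in G\}$ is balanced, and together they partition the union of the blocks $I_t(z_g)$. At most $P-1$ blocks of level $t$ remain, and the claim follows by induction.

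The base-$P$ expansion of $N$ splits $[0,N)$ into blocks, at most $P-1$ of each level $t \leq \log_P N$. The number of uncovered elements is thus at most
$$\sum_{0 \leq t \leq \log_P N} (P-1)^{t+1} = O(N^{\theta}),$$
where $\theta = \log(P-1)/\log P$ lies strictly between $0$ and $1$.
\end{proof}

Two more lemmas are needed for non-automaticity. A set is called \emph{multiplicatively thick} if for every $C \geq 1$ it contains $\{y, 2y, \ldots, Cy\}$ for some integer $y \geq 1$. As in \cite{Li19}, we will multiply by powers of $p$, which leaves $s_p$ unchanged. To make $s_{p_2}$ grow we use a folklore argument based on Euler's congruence.

\begin{lem} \label{lem:thick}
If $r \geq 2$ and $\lambda_1 = \lambda_2$, then $E$ is multiplicatively thick.
\end{lem}
\begin{proof}
Given an integer $A \geq 1$, choose $t$ with $p_2^t > A$, and then $h \geq 1$ with $p^h \equiv 1 \pmod{p_2^t}$. We have $Ap^h = Bp_2^t + A$ for some integer $B \geq 1$, and so
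$$s_{p_2}(Ap^h) = s_{p_2}(B) + s_{p_2}(A) > s_{p_2}(A).$$
Starting from $A = C!$ and repeating this step, we find a power $y$ of $p$ with $s_{p_2}(C!\,y) \geq C!$. For $1 \leq x \leq C$, the number $C!\,y$ is a sum of $C!/x$ copies of $xy$. Subadditivity gives $C! \leq (C!/x)\, s_{p_2}(xy)$, and hence
$$s_{p_2}(xy) \geq x \geq s_p(x) = s_p(xy).$$
Thus \eqref{eq:gap} fails for $n = xy$ and $i=2$, which means that $xy \in E$.
\end{proof}

The second half of the following proof is a standard finiteness argument, of the kind found in Cobham's work on densities of automatic sets \cite{Co72}.

\begin{lem} \label{lem:positive}
A multiplicatively thick set of density $0$ is not $m$-automatic for any $m \geq 2$.
\end{lem}
\begin{proof}
Let $A$ be such a set. We first show that for every integer $z \geq 1$ there is $t \geq 0$ such that $A$ meets $[zm^t, (z+1)m^t)$. Put $C = (z+1)m$, take $y \geq 1$ with $y, 2y, \ldots, Cy \in A$, and choose $t$ with $y \leq m^t < my$. The interval has length at least $y$ and lies in $[1, Cy)$, so it contains one of these multiples of $y$.

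Suppose that the characteristic sequence of $A$ is a letter-to-letter image of a fixed point $\alpha$ of an $m$-uniform morphism. By \eqref{eq:word}, the least $t$ that works for $z$ depends only on the letter $\alpha(z)$, so it is bounded by a constant $T$. Hence every $z \in [1,N]$ has the form $\lfloor n/m^t \rfloor$ with $0 \leq t \leq T$, $n \in A$ and $n < (N+1)m^T$. It follows that
$$|A \cap [0, (N+1)m^T)| \geq \frac{N}{T+1}$$
for all $N$, which is impossible for a set of density $0$.
\end{proof}

We can now prove both theorems.

\begin{proof}[Proof of Theorem \ref{thm:automatic}]
The sequence $\{\tau(F(n))\}_{n \geq 0}$ is $p$-automatic by Proposition \ref{prop:automatic}. By Lemmas \ref{lem:coding} and \ref{lem:sparse}, it agrees with $\{\ell_{b,k}(n!)\}_{n \geq 0}$ outside the set $E$, which has density $0$ and is finite when $r=1$ or $\lambda_1 > \lambda_2$. This proves the first two assertions.

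Now let $\lambda_1 = \lambda_2$. Whether $n \in E$ depends only on the value $\ell_{b,k}(n!)$. So if $\{\ell_{b,k}(n!)\}_{n \geq 0}$ were $m$-automatic, then $E$ would be $m$-automatic too. Lemmas \ref{lem:sparse}, \ref{lem:thick} and \ref{lem:positive} rule this out.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Since $E$ has density $0$, so does $\{n : cn+d \in E\}$. By Lemma \ref{lem:coding} and Proposition \ref{prop:equi}, the frequency in question therefore exists and equals $|\tau^{-1}(a)|/|G|$. If $q^k \nmid a$, this is $0$.

Assume that $q^k \mid a$. Then $\nu_p(a) < l \leq K$, because $b \nmid a$. We have to count the pairs $(j,u)$ with $0 \leq j < l$ and $u \in (\mathbb{Z}/p^K\mathbb{Z})^{\times}$ such that $p^j u \equiv a \pmod{p^K}$. This congruence says that $j = \nu_p(a)$ and $u \equiv a/p^j \pmod{p^{K-j}}$, so there are $p^{\nu_p(a)}$ such pairs. Dividing by $|G| = l(p-1)p^{kl-1}$ gives the stated formula.
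\end{proof}

When $r=1$ or $\lambda_1 > \lambda_2$, the set $E$ is finite, and the same proof gives slightly more than Theorem \ref{thm:density}. In this case the number of occurrences of $a$ among the first $N$ terms differs from $N$ times its frequency by $O(N^{\theta})$, with $\theta < 1$ as in Proposition \ref{prop:equi}.

\end{document}
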